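# Optimal sensitivity for detecting a single-molecule radical pair reaction with a spin in diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nitrogen-vacancy (NV) center can follow the recombination of one radical pair through the electric field of the separated charges. The scheme of Liu, Plenio and Cai measures the recombination rate $k$ with a sensitivity no better than $\sqrt{2(k+\gamma)}$, where $\gamma$ is the NV dephasing rate. It assumes a coupling $\Omega$ much larger than both rates. We determine the best sensitivity over all protocols. In their model it is exactly $\sqrt{k}$, for any dephasing and any nonzero coupling. With white electric noise of rate $\gamma_E$, it lies between $\sqrt{k+8\gamma_Ek^2/\Omega^2}$ and 1.61 times this value, and we find it exactly in the limits of weak and strong noise. The protocols that give these values use a quantum memory. For a shallow NV center, a protocol without memory already improves the published sensitivities of 0.54 and 1.17 kHz Hz$^{-1/2}$ to 0.39 and 0.42, against a limit of 0.38.

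*Introduction.—* Light-induced electron transfer often leaves two radicals whose recombination depends on their joint spin state. Such reactions respond to weak magnetic fields and are the leading explanation of the compass sense of birds [1,2]. Nearly everything known about them comes from ensembles. A measurement on one molecule would show what the averaging removes, but it has only one recombination event at a time to work with. It therefore matters how much of the information in each event reaches the detector.

The NV center in diamond can sense a single charge at room temperature [3]. Liu, Plenio and Cai [4] proposed to use this response to measure the recombination rate of one radical pair, and estimated a sensitivity of 0.54 kHz Hz$^{-1/2}$. Other proposals rely on the magnetic coupling to the radicals [5–7]. These works analyze particular sequences, as does earlier work on qubit probes of telegraph noise [8]. Limits under arbitrary control are known for decay rates of the sensor itself [9] and for the tracking of stochastic waveforms [10]. Neither covers the present task: the rate belongs to a hidden system, and the conditions of Ref. [10] exclude signals that jump at random times.

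In this work, we optimize over all protocols, including those with ancillas, error correction, feedback and adaptive excitation of the molecule. We first show that a bare NV center nearly reaches the value $\sqrt{k}$ if it interrogates each pair many times. We then prove a lower bound for every protocol and construct a protocol that matches it up to a factor 1.61 for all parameters. Magnetic dephasing drops out of the optimum, and the distance to the molecule matters only in the presence of electric noise. Proofs are in the Supplementary Information. All numbers come from evaluating the closed formulas given there.

*Repeated interrogation of a single radical pair.—* We use the model of Ref. [4], in which the NV center does not act back on the molecule. Let $n(t)=1$ while the charges are separated and $n(t)=0$ after recombination. In terms of Pauli operators on the levels $m_s=\pm1$, the sensor obeys

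$$
\dot\rho=-\frac{i\Omega\,n(t)}{2}[\sigma_x,\rho]+\gamma(\sigma_z\rho\sigma_z-\rho)+\frac{\gamma_E}{2}(\sigma_x\rho\sigma_x-\rho). \tag{1}
$$

Here $\Omega=2k_\perp E_\perp$ is the Stark coupling to the field of the pair. The model of Ref. [4] has $\gamma_E=0$. We add the last term, white electric noise along the signal, because surface charges affect shallow centers [11].

An excitation pulse sets $n=1$. The pair then lives for an exponentially distributed time $\tau$ with rate $k$. Unequal singlet and triplet rates are treated later.

A protocol of duration $T$ may apply any operations to the NV center and noiseless ancillas, and may excite the molecule. It does so at finitely many instants, with choices that can depend on earlier outcomes. As in Ref. [4], control and readout take negligible time, and the protocol may be tuned to a working value of $k$. If its record has Fisher information $F$ about $k$, its sensitivity is

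$$\eta=\sqrt{T/F}.$$

For one binary measurement this is the definition used in Ref. [4]. We write $\eta_*$ for the infimum over all protocols and durations.

The scheme of Ref. [4] excites the molecule, lets the state $|{+1}\rangle$ evolve for one window of length $\Delta$, and measures. For $k,\gamma\ll\Omega$, the sensitivity derived there satisfies

$$
\eta^2\simeq\frac{e^{2(k+\gamma)\Delta}\sec^2(\Omega\Delta)-1}{\Delta}\ \ge\ 2(k+\gamma). \tag{2}
$$

Information is lost in two ways. A pair that recombines inside the window leaves the spin partly rotated and often goes unnoticed. Dephasing also imitates recombination.

Both losses can be avoided, because for $\gamma_E=0$ a recombined pair never flips the spin. We call the outcome $|{-1}\rangle$ a *click* and use the following protocol:

1. Excite the molecule.
2. Run consecutive windows, resetting only the NV center between them.
3. Excite again after $r$ consecutive windows without a click.

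The clicks play the role of the fluorescence in electron shelving [12]. Let $q$ be the click probability for a pair that survives the whole window. The probability that a click is followed by the next one $j\le r$ windows later is exactly

$$
p_j=q(1-q)^{j-1}e^{-jk\Delta}. \tag{3}
$$

For $r\ge2$ this gives $p_1+p_2/p_1=e^{-k\Delta}$. The record therefore identifies $k$ without any calibration of $\Omega$ or $\gamma$, whereas the decay of the signal in Ref. [4] measures only $k+\gamma$.

With suitable $\Delta$ and $r$, the click protocol achieves

$$
\eta^2\le k\left[1+O\!\left(\varepsilon\ln\frac1\varepsilon\right)\right],\qquad \varepsilon=\frac{k}{\Omega}+\frac{k\gamma}{\Omega^2}\to0 . \tag{4}
$$

Dephasing is thus harmless as long as $\gamma\ll\Omega^2/k$, while Eq. (2) degrades once $\gamma\sim k$. Table I gives the exact sensitivity for the geometry of Ref. [4]. In its first three rows the averaging time falls by factors of about 2, 8 and 25.

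| $k$ ($\mu$s$^{-1}$) | $\gamma$ ($\mu$s$^{-1}$) | Reported in [4] | One window | Click protocol | Limit $\sqrt{k}$ |
|---|---|---|---|---|---|
| 0.1425 | 0 | 0.54 | 0.54 | **0.39** ($r=1$) | 0.377 |
| 0.1425 | 0.5 | 1.17 | 1.18 | **0.42** ($r=3$) | 0.377 |
| 0.1425 | 2 | – | 2.24 | **0.44** ($r=5$) | 0.377 |
| 1 | 0 | 1.53 | 1.55 | **1.22** ($r=1$) | 1 |

**Table I.** Sensitivities in kHz Hz$^{-1/2}$ for $\Omega=6.73\ \mu$s$^{-1}$ (an NV center at a depth of 5 nm) and $\gamma_E=0$. The one-window and click columns follow from Eqs. (S.1)–(S.3) with $\Delta=\pi/\sqrt{\Omega^2-\gamma^2}$.

Repeated interrogation does not depend on perfect readout. If false clicks occur, it still approaches $\sqrt{k}$ when the windows are fast enough. In the opposite limit of low-contrast fluorescence readout, it shortens the averaging time by a factor of about 100 for the second row of Table I, compared with one window of the same length.

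*Analysis of noise and the optimal sensitivity.—* Our main result is that the optimum is controlled by one dimensionless number,

$$N=\frac{2k\gamma_E}{\Omega^2}.$$

For all $k,\Omega>0$ and $\gamma,\gamma_E\ge0$,

$$
\boxed{\ 1+4N\ \le\ \frac{\eta_*^2}{k}\ \le\ 2.26+10.3\,N\ } \tag{5}
$$

The two sides fix $\eta_*$ within a factor 1.61. In both limits we obtain the exact value, uniformly in $\gamma$ and $\Omega/k$:

$$
\frac{\eta_*^2}{k}\to1\quad(N\to0),\qquad \frac{\eta_*^2}{kN}\to\frac1{c_0}\quad(N\to\infty), \tag{6}
$$

where

$$c_0=\max_{\zeta>0}\frac1\zeta\int_0^\zeta t^2e^{-2t}\,dt\approx0.0971 .$$

For $\gamma_E=0$, the model of Ref. [4], we have exactly $\eta_*=\sqrt{k}$. This is the sensitivity of an ideal detector that records every recombination time. For strong electric noise, $\eta_*\simeq4.54\,k\sqrt{\gamma_E}/\Omega$. Since $\Omega$ falls as the inverse cube of the distance, the condition $N\sim1$ sets the range of the sensor.

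To prove the lower bounds, we give the total electric field, signal plus noise, to a classical observer who can then simulate any protocol. This is the classical simulation method [13]. The observer faces the filtering problem of Shiryaev and Wonham [14], for which rate estimation was studied in Ref. [15]. The new step is a closed bound on the Fisher information that holds for every adaptive rule of excitation.

For the upper bounds, the molecule is excited with period $t_0$. A memory accumulates the weighted lifetime

$$g=\int_0^{t_0}f(t)\,n(t)\,dt$$

coherently over many cycles and is read once. For any bounded, piecewise continuous filter $f$, we show that

$$
\eta_*^2\le\frac{t_0\,V}{(\partial_k\bar g)^2},\qquad V=\operatorname{Var}g+\frac{2\gamma_E}{\Omega^2}\int_0^{t_0}f^2\,dt , \tag{7}
$$

where $\bar g$ is the mean of $g$. A short gate at the end of a short period is optimal for weak noise. The filter $te^{-kt}$ is optimal for strong noise.

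The construction adapts known tools: error correction of noise transverse to a signal [16], approximate codes for noise along it [17,18], and filtered accumulation in a memory [19]. The multilevel memory plays the role that spin squeezing has in Ramsey spectroscopy [20].

The construction also covers a chemical compass. For unequal singlet and triplet rates, the lifetime density $p_\vartheta(\tau)$ is not exponential and depends on the field angle $\vartheta$. Reference [4] summarizes it by one effective rate. For $\gamma_E=0$, we show that the supremum of the Fisher information per pair created is exactly

$$
I(\vartheta)=\int_0^\infty\frac{(\partial_\vartheta p_\vartheta)^2}{p_\vartheta}\,d\tau . \tag{8}
$$

This holds for any coupling, dephasing and field direction. It includes the information in singlet–triplet beats much faster than $\Omega$. Equation (8) is the limit for sensing the charge state. Direct access to the radical spins is governed by different limits [21].

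*Conclusion.—* We have found the optimal sensitivity of an NV center to the recombination rate of one radical pair. It is exactly $\sqrt{k}$ in the model of Ref. [4], and a bare NV center comes within 4–18% of it in the first three rows of Table I. Under electric noise the optimum is known exactly in both limits and within a factor 1.61 in between. Closing that gap remains open. The memory protocol assumes fast, ideal gates and long storage, so it serves as a benchmark. The click protocol needs only resets and readouts that leave the radical pair undisturbed, and an excitation pulse triggered by the outcomes.

## Supplementary Information

*Reduction to the sensor equation.—* In the master equation of Ref. [4], the Hamiltonian and jump operators of the pair do not act on the NV center. The NV Hamiltonian depends on the pair only through its charge state. If we unravel the recombination jumps, the evolution between jumps is therefore a tensor product.

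It follows that the jump time $\tau$ is a classical random variable whose law does not depend on the sensor. Given $\tau$, the sensor obeys Eq. (1) with $n(t)=\mathbf 1[t<\tau]$. For equal singlet and triplet rates $\tau$ is exponential, so it makes no difference whether an excitation pulse finds the pair still alive.

As in the analytical treatment of Ref. [4], we neglect the small axial Stark term and the second-order effect of a transverse magnetic field.

Below we repeatedly use the Cauchy–Schwarz bound $F\ge(\partial_k\langle X\rangle)^2/\operatorname{Var}X$, valid for any statistic $X$ of the record.

*Exact sensitivity of the click protocol.—* Let $\gamma_E=0$. By Eq. (1), the flip probability after an exposure $t$ solves

$$\ddot q+2\gamma\dot q+\Omega^2(q-\tfrac12)=0,\qquad q(0)=\dot q(0)=0 .$$

The populations freeze at recombination. A window that starts with a living pair therefore clicks with probability

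$$w=\mathbb E\,q(\min(\tau,\Delta))=\int_0^\Delta e^{-kt}\dot q(t)\,dt.$$

Write $q=q(\Delta)$. For $\gamma<\Omega$ and $\Delta=\pi/\sqrt{\Omega^2-\gamma^2}$,

$$
q=\frac{1+e^{-\gamma\Delta}}2,\qquad w=\frac{\Omega^2\left[1+e^{-(k+\gamma)\Delta}\right]}{2(\Omega^2+2k\gamma+k^2)} . \tag{S.1}
$$

The one-window scheme has $\eta^2=\Delta\,w(1-w)/(\partial_kw)^2$, with $\Delta$ held fixed in the derivative.

A living pair survives a window with a click with probability $a=qe^{-k\Delta}\le w$. It survives without a click with probability $b=(1-q)e^{-k\Delta}$.

Cut the record into segments. Each starts at an excitation or a click, and ends at the next click or after $r$ empty windows.

- After an excitation, the first click comes in window $j$ with probability $wb^{j-1}$.
- A click requires the pair to be alive at the start of its window. After a click, the pair is thus alive with probability $a/w$, whatever the earlier record. The next click comes after $j$ windows with probability $ab^{j-1}$, which is Eq. (3).

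For $A\in\{w,a\}$, put $p_j^A=Ab^{j-1}$ and $Q_A=1-\sum_{j=1}^rp_j^A$. The Fisher information and the mean length of a segment are

$$
F_A=\sum_{j=1}^r\frac{(\partial_kp^A_j)^2}{p^A_j}+\frac{(\partial_kQ_A)^2}{Q_A},\qquad 
\ell_A=\Delta\Big(\sum_{j=1}^r jp^A_j+rQ_A\Big). \tag{S.2}
$$

Terms with $p_j^A=0$ are omitted. Each excitation produces one segment of type $w$ and on average $K=(1-Q_w)/Q_a$ segments of type $a$. The segments form a Markov chain, so their informations add. For long runs,

$$
\eta^2=\frac{\ell_w+K\ell_a}{F_w+KF_a}. \tag{S.3}
$$

*Approach to the limit.—* Put $Q=Q_a$, $\bar t=\Delta\sum_jjp_j^a=\partial_kQ$ and $\kappa=Q/\bar t$. Keeping only whether a segment ends in a click gives $F_a\ge\bar t^{\,2}/[Q(1-Q)]$. We also have

$$K\ge\frac{1-Q}{Q},\qquad \ell_w\le r\Delta,\qquad \ell_a=\bar t+r\Delta Q.$$

Hence

$$
\eta^2\le\frac{\ell_a}{F_a}+\frac{\ell_w}{KF_a}\le\kappa+2r\Delta\kappa^2 . \tag{S.4}
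$$

Next,

$$Q=(1-q)^r+\sum_jp_j^a(e^{jk\Delta}-1)\le(1-q)^r+k\bar t\,e^{rk\Delta},$$

and $\bar t\ge q\Delta e^{-k\Delta}$. Therefore

$$
\kappa\le e^{rk\Delta}\left[k+\frac{(1-q)^r}{q\Delta}\right]. \tag{S.5}
$$

Choose $\Delta$ as the first time at which $q(t)=1/4$. Before that time, integrating the equation for $q$ once gives $\dot q\ge\Omega^2t/4-\gamma/2$. A second integration gives $\Omega^2\Delta^2-4\gamma\Delta\le2$. Thus $\Delta\le\sqrt2/\Omega+4\gamma/\Omega^2$, and so $k\Delta\le4\varepsilon$.

With $r=\lceil8\ln(1/k\Delta)\rceil$ we have $(3/4)^r\le(k\Delta)^2$. Then $\kappa\le k\,e^{rk\Delta}(1+4k\Delta)$, and Eq. (S.4) yields Eq. (4).

*False clicks and low-contrast readout.—* Suppose that, given $\tau$, the windows click independently. The click probability is $q$ if the pair lives through the window and $q_0\ne q$ if it has recombined beforehand. This allows both electric noise and readout errors. Let $\epsilon=k\Delta/(q-q_0)^2\ll1$.

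Excite with period $t_0$ and run $J=\lceil2\ln(1/\epsilon)/(q-q_0)^2\rceil$ windows at the end of each period. Their total length is $\ell=J\Delta$, and we take $t_0=\sqrt{\ell/k}$. Declare recombination if the click frequency is closer to $q_0$ than to $q$.

By Hoeffding's inequality, the declaration has probability at least $1-\epsilon$ when $\tau\le t_0-\ell$. When $\tau\ge t_0$, it has a constant probability of at most $\epsilon$. Integrate against the density $ke^{-k\tau}$ and its derivative $(1-k\tau)e^{-k\tau}$, which is positive on $[0,t_0]$. The overall probability $P$ of the declaration then obeys

$$
P\le kt_0+\epsilon,\qquad \partial_kP\ge(1-\epsilon)(t_0-\ell)e^{-kt_0}-\epsilon t_0 .
$$

Consequently,

$$\eta^2\le\frac{t_0P}{(\partial_kP)^2}\le k\left[1+O\!\left(\sqrt{\epsilon\ln(1/\epsilon)}\right)\right].$$

For fluorescence readout with $\gamma_E=0$, let a window give a Poisson count with mean $\lambda(1+c)$ after a flip and $\lambda$ otherwise. Run windows $j=0,\dots,J-1$ after each excitation, and weight their counts by $d_j=\partial_k(we^{-jk\Delta})$.

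As $c\to0$, the weighted sum has variance $\lambda\sum_jd_j^2\,[1+O(c)]$, and its mean has derivative $\lambda c\sum_jd_j^2$. To leading order, the information is therefore at least $\lambda c^2\sum_jd_j^2$. The one-window scheme has $\lambda c^2d_0^2$. The gain per unit time is

$$
\frac1J\sum_{j=0}^{J-1}e^{-2jk\Delta}\left(1+\frac{j\Delta}{t_1}\right)^2,\qquad t_1=-\partial_k\ln w . \tag{S.6}
$$

For the second row of Table I, $t_1=0.227\ \mu$s, and $J=25$ gives a gain of about 100.

*Lower bound for arbitrary protocols.—* If $\gamma_E=0$, reveal $n(t)$ to the experimenter. Its Fisher information is $k^{-1}\,\mathbb E\int_0^Tn\,dt\le T/k$, so $\eta^2\ge k$.

Now let $\gamma_E>0$ and $\mu=\Omega^2/2\gamma_E=k/N$. Define

$$dZ=\sqrt\mu\,n\,dt+dW,$$

with $W$ a Wiener process. Equation (1) is the average over $W$ of the Itô equation obtained by replacing its Hamiltonian term with $-i\sqrt{\gamma_E/2}\,[\sigma_x,\rho]\,dZ$. That equation does not contain $k$.

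An observer who sees $Z$ and has private randomness can thus compute the state of the sensor and ancillas and sample every outcome. The observer can also reproduce every excitation decision. By data processing, it suffices to bound the observer's information. The argument is unchanged if the protocol uses the level $m_s=0$, or if the sensor suffers further noise independent of $k$.

Condition on the private randomness and split the record at the excitations. By the chain rule, the total information is the sum of the expected conditional informations of these cycles. We may therefore consider one cycle that starts at $t=0$ and ends at a bounded stopping time $T_c$ of $Z$. Write

$$\Theta^2=\mathbb E\,T_c,\qquad \|X\|^2=\mathbb E\int_0^{T_c}X_t^2\,dt.$$

Under the reference measure, $Z$ is a Wiener process. Set

$$
\Lambda_t=e^{\sqrt\mu Z_t-\mu t/2},\qquad \alpha_t=e^{-kt}\Lambda_t,\qquad \beta_t=\int_0^tke^{-ks}\Lambda_s\,ds .
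$$

The likelihood ratio of the record is $L=\alpha+\beta$. The conditional probability that the pair is alive is $x=\alpha/L$.

Primes will denote $\partial_k$ at fixed $Z$. Then $\alpha'=-t\alpha$, and $h=\beta'/\beta$ is a weighted average of $1/k-s$ over $s\in[0,t]$. With $z=t+h$,

$$
u\equiv x'=-x(1-x)z . \tag{S.7}
$$

On bounded time intervals $h$, $z$, $u$ and $L'/L$ are bounded. The stochastic integrals below are therefore true martingales, and optional stopping applies.

The information in the cycle, $F_c$, is the reference expectation of $L'^2/L$ at $T_c$. We have $dL=\sqrt\mu\,\alpha\,dZ$ and $dL'=\sqrt\mu\,\alpha'dZ$. By Itô's formula, $L'^2/L$ has drift

$$\mu\,\frac{(\alpha'-\alpha L'/L)^2}{L}=\mu Lu^2.$$

The factor $L$ converts the reference expectation into the true one, so

$$
F_c=\mu\|u\|^2 . \tag{S.8}
$$

A second estimate follows from the Cauchy–Schwarz inequality,

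$$\frac{L'^2}{L}\le\frac{\alpha'^2}{\alpha}+\frac{\beta'^2}{\beta}.$$

The right-hand side starts at zero. Since $d\beta=k\alpha\,dt$ and $d\beta'=(1-kt)\alpha\,dt$, its drift is

$$
\alpha\left[2t-kt^2+2h(1-kt)-kh^2\right]=\alpha\,(2z-kz^2).
$$

Hence

$$
F_c\le\mathbb E\int_0^{T_c}x\,(2z-kz^2)\,dt . \tag{S.9}
$$

Add $4k/\mu$ times Eq. (S.8) to Eq. (S.9). Equation (S.7) and $x(1-x)\le1/4$ give $4ku^2\le kx(1-x)z^2$. Therefore

$$
(1+4N)F_c\le\mathbb E\int_0^{T_c}\left(2xz-kx^2z^2\right)dt\le\frac{\Theta^2}{k}, \tag{S.10}
$$

because $2y-ky^2\le1/k$ for all real $y$. Summing over cycles proves the left inequality of Eq. (5).

*Lower bound for strong electric noise.—* Let $N\ge1$. Under the true measure, $d\nu=dZ-\sqrt\mu\,x\,dt$ defines a Wiener process. Itô's formula gives

$$
\begin{aligned}
dx&=-kx\,dt+\sqrt\mu\,x(1-x)\,d\nu,\\
du&=-\left[x+ku+\mu x(1-x)u\right]dt+\sqrt\mu\,(1-2x)u\,d\nu .
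\end{aligned}
$$

Without observations, the solutions would be $e^{-kt}$ and $-te^{-kt}$. Denote the deviations by $y=x-e^{-kt}$ and $v=u+te^{-kt}$, both of which start at zero.

Apply Itô's formula to $y^2$ and $v^2$, and use that both are nonnegative at $T_c$. This gives

$$
2k\|y\|^2\le\frac{\mu\Theta^2}{16},\qquad 
2k\|v\|^2\le2\|v\|\left(\|y\|+\frac\mu4\|u\|\right)+\mu\|u\|^2 .
$$

Equations (S.8) and (S.10) imply $\|u\|\le\Theta/2k$. Solving the quadratic inequality for $\|v\|$,

$$
\|v\|\le\frac\Theta k\left(\frac1{\sqrt{32N}}+\frac1{8N}+\frac1{\sqrt{8N}}\right)\le\frac{\Theta}{k\sqrt N}.
$$

By the definition of $c_0$, the inequality $\int_0^{T_c}t^2e^{-2kt}dt\le c_0T_c/k^2$ holds on every path. The triangle inequality now gives $\|u\|\le(\sqrt{c_0}+N^{-1/2})\,\Theta/k$. Using Eq. (S.8) and summing over cycles,

$$
\eta_*^2\ge\frac{kN}{\left(\sqrt{c_0}+N^{-1/2}\right)^2}. \tag{S.11}
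$$

*Protocol with a quantum memory.—* The memory consists of a helper qubit with states $|{\uparrow}\rangle,|{\downarrow}\rangle$ and a pointer with levels $m=0,\dots,D-1$. Let $\sigma_x|\pm\rangle=\pm|\pm\rangle$. For angles $\theta_m$, put $\phi_m=\pi/4-\theta_m/2$ and

$$
\begin{aligned}
|\chi_m\rangle&=\cos\phi_m|{+}{\uparrow}\rangle+\sin\phi_m|{-}{\downarrow}\rangle,\\
|\bar\chi_m\rangle&=\sin\phi_m|{+}{\uparrow}\rangle-\cos\phi_m|{-}{\downarrow}\rangle .
\end{aligned}
$$

The four vectors $\chi_m,\bar\chi_m,\sigma_z\chi_m,\sigma_z\bar\chi_m$ form an orthonormal basis, and

$$\sigma_x\chi_m=\sin\theta_m\,\chi_m+\cos\theta_m\,\bar\chi_m.$$

One round of error correction has four steps:

1. Prepare $\chi_m$, conditioned on the pointer level $m$.
2. Wait for a time $\delta t$.
3. Conditioned on $m$, rotate the above basis to a fixed basis.
4. Reset the NV center and the helper.

A $\sigma_z$ error leads to the same final basis vector for every $m$, so it leaves the pointer unchanged. A $\sigma_x$ error multiplies the pointer coherence $\rho_{mm'}$ by $\cos(\theta_m-\theta_{m'})$. An axial magnetic field has no effect at first order in $\delta t$, since $\langle\chi_m|\sigma_z|\chi_m\rangle=0$. In the limit $\delta t\to0$,

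$$
\dot\rho_{mm'}=-\left\{\frac{i\Omega n}{2}(\sin\theta_m-\sin\theta_{m'})+\frac{\gamma_E}2\left[1-\cos(\theta_m-\theta_{m'})\right]\right\}\rho_{mm'} . \tag{S.12}
$$

Choose $\sin\theta_m(t)=2\xi mf(t)$ with $\xi$ small. After each period $t_0$, apply the known rotation $e^{i\xi\Omega m\bar g_0}$, where $\bar g_0$ is $\bar g$ at the working point. With $j=m-m'$, one period multiplies $\rho_{mm'}$ by

$$
\Gamma_j=\exp\left[-\gamma_E\xi^2j^2\int_0^{t_0}f^2dt+O(\xi^4)\right]\ \mathbb E\,e^{-i\xi\Omega j(g-\bar g_0)} .
$$

The first factor does not depend on $k$, and $g$ is bounded. At the working point, therefore,

$$
\Gamma_j=1-\tfrac12\xi^2\Omega^2j^2V+O(\xi^3),\qquad \partial_k\Gamma_j=-i\xi\Omega j\,\partial_k\bar g+O(\xi^2).
$$

Start the pointer in the uniform superposition and run $M=\lfloor s^2/(\xi^2\Omega^2V)\rfloor$ periods, with $s>0$ fixed. The lifetimes are independent, so $\rho_{mm'}=\Gamma_j^M/D$. As $\xi\to0$, we have $\Gamma_j^M\to e^{-s^2j^2/2}$.

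Finally, measure

$$X=\frac i2\sum_{m=0}^{D-2}\big(|m{+}1\rangle\langle m|-|m\rangle\langle m{+}1|\big).$$

Its first two moments are

$$
\langle X\rangle=\left(1-\tfrac1D\right)\operatorname{Im}\Gamma_1^M,\qquad 
\langle X^2\rangle=\tfrac12\left[1-\tfrac1D-\left(1-\tfrac2D\right)\operatorname{Re}\Gamma_2^M\right].
$$

Inserting them in $F\ge(\partial_k\langle X\rangle)^2/\langle X^2\rangle$ gives

$$
\liminf_{\xi\to0}\frac FM\ge\frac{(\partial_k\bar g)^2}{V}\,R,\qquad 
R=\frac{2s^2(1-1/D)^2e^{-s^2}}{1-1/D-(1-2/D)e^{-2s^2}} . \tag{S.13}
$$

As $D\to\infty$, $R$ tends to $s^2/\sinh s^2$, which tends to 1 as $s\to0$. Since $T=Mt_0$, this proves Eq. (7). A modest pointer comes close to the limit: four qubits ($D=16$) give $R\approx0.87$ at $s^2=1/2$.

*Choice of the filter.—* We use units with $k=1$ at the working point, so that $V=\operatorname{Var}g+N\int f^2dt$. The right-hand side of Eq. (7) then depends on $\Omega$, $\gamma$ and $\gamma_E$ only through $N$.

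For weak noise, take $f=1/\delta$ on $[t_0-\delta,t_0]$ and zero elsewhere. The noise term is $N/\delta$, which vanishes as $N\to0$ at fixed $\delta$. If we then let $\delta\to0$,

$$g\to\mathbf 1[\tau\ge t_0],\qquad \operatorname{Var}g\to e^{-t_0}(1-e^{-t_0}),\qquad \partial_k\bar g\to-t_0e^{-t_0}.$$

Equation (7) tends to $(e^{t_0}-1)/t_0$, which tends to 1 as $t_0\to0$. Together with the lower bound, this proves the first limit in Eq. (6). It also proves $\eta_*=\sqrt k$ for $\gamma_E=0$.

For general $N$, take $f=te^{-t}$ and $t_0=\zeta\approx1.6918$, the maximizer in the definition of $c_0$. Then

$$-\partial_k\bar g=\int_0^\zeta f^2dt=c_0\zeta.$$

Using $g=1-(1+\tau)e^{-\tau}$ for $\tau\le\zeta$, we obtain

$$
\operatorname{Var}g=2\int_0^\zeta t\left[e^{-2t}-(1+t)e^{-3t}\right]dt-\left(\int_0^\zeta te^{-2t}dt\right)^2\approx0.03596 .
$$

Equation (7) becomes

$$
\frac{\eta_*^2}{k}\le\frac{\operatorname{Var}g}{c_0^2\,\zeta}+\frac N{c_0}\le2.26+10.3\,N . \tag{S.14}
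$$

This is the right inequality of Eq. (5). Combined with Eq. (S.11), it proves the second limit in Eq. (6).

*Unequal singlet and triplet rates.—* As in Ref. [4], assume that each excitation prepares the same spin state of the pair, so that the lifetimes are independent. For positive recombination rates, $p_\vartheta$ comes from a finite linear master equation with exponentially decaying solutions. It is therefore differentiable in $\vartheta$ as an integrable function of $\tau$.

The record depends on $\vartheta$ only through the lifetimes, because we exclude direct magnetometry with the NV center. No protocol can thus exceed $I(\vartheta)$ per pair created.

Conversely, the derivation of Eq. (S.13) did not use the exponential form of the density. For $\gamma_E=0$, it shows that the information per pair can be brought arbitrarily close to

$$
\frac{(\partial_\vartheta\bar g)^2}{\operatorname{Var}g}=\frac{\operatorname{Cov}(g,\partial_\vartheta\ln p_\vartheta)^2}{\operatorname{Var}g}. \tag{S.15}
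$$

Up to an irrelevant constant, every continuous, piecewise linear function of $\tau$ that is eventually constant arises as $g$ for some $f$ and $t_0$. These functions are dense in $L^2(p_\vartheta)$. The supremum of Eq. (S.15) is therefore the variance of $\partial_\vartheta\ln p_\vartheta$, which is Eq. (8).
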